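\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathfrak k}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Semifree circle actions, rooted trees, and products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasitoric manifold over a cube is the quotient of a product of
3-spheres by a free linear action of a torus. Masuda and Panov proved
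that it is a Bott tower, equivariantly homeomorphic to a product of
2-spheres, whenever some subcircle acts semifreely with isolated fixed
points. They also proved that a quasitoric manifold with the cohomology
ring of such a product is homeomorphic to it. We give short proofs of
both theorems by one method. Under either hypothesis, linear algebra
arranges the weights of the torus along a rooted tree. Multiplying
quaternions along the branches of the tree then gives the homeomorphism
explicitly. Ilinskii's theorem on toric varieties is also recovered.
\end{abstract}

\maketitle

\section{Introduction}

Iterated $\C P^1$-bundles first appeared in the work of Bott and
Samelson~\cite{BS}. Grossberg and Karshon~\cite{GK} studied them as
toric varieties under the name of \emph{Bott towers}. They belong to the
larger class of \emph{quasitoric manifolds} of Davis and
Januszkiewicz~\cite{DJ}. The simplest member of both classes is
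$(\C P^1)^n$, and this note concerns two ways of recognising it.

The first uses a circle action which is \emph{semifree}, meaning that
every stabiliser is either trivial or the whole circle. By theorems of
Hattori~\cite{Ha} and of Tolman and Weitsman~\cite{TW}, a closed
connected symplectic manifold with a semifree symplectic circle action
and a finite non-empty fixed set has the cohomology ring of
$(\C P^1)^n$. Ilinskii~\cite{Il} determined the topological type when
the manifold is a toric variety and the circle lies in its torus. For
recent work on projective varieties see~\cite{ACG}. The second way uses
the cohomology ring alone.

Masuda and Panov~\cite{MP} proved a theorem of each kind for a
quasitoric manifold $M$ over a simple $n$-polytope~$P$.
\begin{itemize}
\item[(A)] Suppose that $P$ is a cube, or just that its 2-faces are
quadrilaterals. If a subcircle acts semifreely with isolated fixed
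points, then $M$ is equivalent to a Bott tower and is
$S^1$-equivariantly homeomorphic to $(\C P^1)^n$.
\item[(B)] If the ring $H^*(M)$ is isomorphic to $H^*((\C P^1)^n)$, then
$M$ is homeomorphic to $(\C P^1)^n$.
\end{itemize}
These are Theorems 4.3, 4.8 and 5.7 in the arXiv version of~\cite{MP},
and we reprove them as Theorems~\ref{semifree} and~\ref{cohom}. We also
obtain the smooth versions for Bott towers and toric varieties given
there (Corollaries~\ref{tower} and~\ref{toric}, and the last clause of
Theorem~\ref{cohom}).

The original proofs proceed in stages; see also~\cite[\S7.8]{BP}. An
induction over characteristic submanifolds reduces the problem to
Dobrinskaya's classification~\cite{Do} of matrices whose proper
principal minors are~1. An exceptional family of matrices is excluded,
and a second induction trivialises the resulting tower by means of the
classification of (equivariant) vector bundles. For~(B) one must first
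show that $P$ is a cube, which takes a third induction and a study of
quadratic algebras over $\Z/2$. Choi, Masuda and Suh~\cite{CMS} extended
the matrix argument to products of simplices. Choi, Panov and
Suh~\cite{CPS} gave another way to identify the polytope, through the
bigraded Betti numbers of its face ring.

Our proofs of (A) and (B) need none of these tools. They use only the
basic facts from~\cite{DJ} listed in Section~\ref{prelim}. Over a cube
$M=(S^3)^n/K$, where the torus $K$ acts on the $i$th sphere with two
weights $\alpha_i,\beta_i$. In case~(A), the forms $\beta_i\pm\alpha_i$
turn out to take the values $\pm1$ at all vertices of an affine cube, so
each is a coordinate or a constant, up to sign. In case~(B), the
products $\alpha_i\beta_i$ are diagonal quadratic forms of rank at most
two. Either way, each sphere becomes an edge of a rooted tree, and the
single change of variables~\eqref{change} turns the action of $K$ into a
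product of Hopf actions.

Several ingredients have precedents. Rooted forests with positive
integer labels were used by Lafont, Sorcar and Zheng~\cite{LSZ} to
classify the Bott manifolds diffeomorphic to $(\C P^1)^n$. Pairs of
primitive classes with zero product in a Bott manifold were analysed by
Choi and Masuda~\cite[\S2]{CM}. Writing a torus action on $S^3$ as
two-sided multiplication is standard in the theory of
biquotients~\cite{De,GGK}, and related equivariant diffeomorphisms of
$S^3\times S^3$ appear in~\cite{BNS}. The first step of the proof of
Theorem~\ref{cohom} is an elementary form of the idea of~\cite{CPS} that
the cohomology ring remembers the generators of the Stanley--Reisner
ideal. What we add is the derivation of the tree directly from the
hypotheses, before any tower structure is known, and its use to write
down the homeomorphism.

Cohomology has integer coefficients, and a cube means a polytope
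combinatorially equivalent to $[0,1]^n$. We write
$\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

\section{Quasitoric manifolds and Bott towers}\label{prelim}

Let $M$ be a quasitoric manifold, that is, a closed $2n$-manifold with a
locally standard action of $T=\R^n/\Z^n$ whose orbit space is a simple
polytope~$P$. Two such manifolds are \emph{equivalent} if some
homeomorphism between them respects the projections to $P$ and is
equivariant up to an automorphism of~$T$.

Let $F_1,\dots,F_m$ be the facets of $P$. The circle fixing the preimage
of $F_j$ is generated by a primitive vector $\lambda_j\in\Z^n$, whose
sign may be chosen freely. Let $\Lambda\colon\R^m\to\R^n$ be the linear
map with columns $\lambda_j$, and put $\kk=\ker\Lambda$. The kernel of
the induced map $\R^m/\Z^m\to T$ is a torus $K$ with Lie algebra $\kk$.
We view its character group $L$ as a lattice of linear forms on $\kk$,
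of rank $m-n$, and write $v_j\in L$ for the restriction of the $j$th
coordinate. We use the following standard facts;
see~\cite[\S1, \S4.1, Th.~4.14]{DJ} or~\cite[\S7.3]{BP}.

\begin{itemize}
\item[(Q1)] For each vertex $p$, the $\lambda_j$ with $p\in F_j$ form a
basis of $\Z^n$. Equivalently, the $v_j$ with $p\notin F_j$ form a basis
of~$L$.
\item[(Q2)] At the fixed point over $p$, the weights of the subcircle
generated by a primitive vector $\nu\in\Z^n$ are the coordinates of
$\nu$ in this basis of $\Z^n$. Hence they are all $\pm1$ if the
subcircle acts semifreely with isolated fixed points.
\item[(Q3)] $H^*(M)=\Sym(L)/I$, with $L=H^2(M)$. The ideal $I$ is
generated by the products $v_{j_1}\cdots v_{j_r}$ such that
$F_{j_1}\cap\dots\cap F_{j_r}=\varnothing$.
\item[(Q4)] Let $P$ be a cube, and denote by $\alpha_i,\beta_i$ the two
coordinates on $\R^{2n}$ belonging to the $i$th pair of opposite facets.
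Let $u\in\R^{2n}$ act on the $i$th factor of $(S^3)^n\subset(\C^2)^n$ by
\[
 (z,w)\mapsto\bigl(\ee(\alpha_i(u))\,z,\ \ee(\beta_i(u))\,w\bigr).
\]
Then $K$ acts freely, and $M$ is $T$-equivariantly homeomorphic over $P$
to the \emph{model} $(S^3)^n/K$, on which $u$ acts as the class of
$\Lambda u$ in~$T$.
\end{itemize}

We keep the names $\alpha_i,\beta_i$ for restrictions to subspaces of
$\R^{2n}$. By~(Q1), \emph{any choice of one form from each pair
$\{\alpha_i,\beta_i\}$ is a basis of $L$}. By \emph{relabelling} we mean
permuting the pairs, interchanging the two forms in a pair, or changing
the sign of a form. This only permutes or conjugates complex
coordinates, so it does not change the model as a smooth $T$-manifold.

\begin{defi}
A \emph{Bott tower} is the last term $B_n$ of a sequence in which $B_0$
is a point and $B_k=P(\underline\C\oplus\xi_{k-1})$, with $\xi_{k-1}$ a
complex line bundle over $B_{k-1}$.
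\end{defi}

Suppose that the model of a manifold over a cube satisfies
\begin{equation}\label{bott}
 \beta_i-\alpha_i\in
 \operatorname{span}_\R(\alpha_1,\dots,\alpha_{i-1})
 \quad\text{on }\kk,\qquad 1\le i\le n.
\end{equation}
\emph{Then it is a Bott tower.} Indeed, the coefficients in~\eqref{bott}
are integers, since $\alpha_1,\dots,\alpha_n$ is a basis of $L$. This
basis splits $K$ into $n$ circles, of which the $k$th acts trivially on
the first $k-1$ spheres and by the Hopf action on the $k$th. So
$B_k=(S^3)^k/K$ equals $P(\underline\C\oplus\xi_{k-1})$, where
$\xi_{k-1}$ is associated with the character $\beta_k-\alpha_k$. This is
the usual quotient description of Bott towers~\cite{GK},
\cite[Prop.~3.1]{CR}. Every Bott tower is such a model as a smooth
$T$-manifold, and it is the toric variety whose fan has generators
$\lambda_j$ and is combinatorially the normal fan of a cube.

We need two ways to recognise a cube. The second is
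\cite[Exercise~0.1]{Zi}; it is proved in~\cite{MP} by induction on links
and a count of simplices.

\begin{lemm}\label{cube}
A simple $n$-polytope $P$ is a cube if either
\begin{itemize}
\item[a)] its facets can be split into pairs so that every vertex lies
on exactly one facet of each pair, or
\item[b)] all its 2-faces are quadrilaterals.
\end{itemize}
\end{lemm}

\begin{proof}
a) There are $n$ pairs. Moving from a vertex along the edge which leaves
a facet $F$ preserves the other $n-1$ facets, so it replaces $F$ by its
partner. Hence all $2^n$ choices of one facet from each pair occur as
vertices, and the incidences are those of a cube.

b) For a vertex $p$ of a facet $F$, let $pp'$ be the edge leaving $F$,
and let $F'$ be the facet containing $p'$ but not $p$. If $pq$ is an
edge of $F$, then $pq$ and $pp'$ span a quadrilateral $pqq'p'$. It meets
$F$ in $pq$ and $F'$ in $p'q'$, so $q$ gives the same facet $F'$ as $p$
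does. Since the graph of $F$ is connected, $F'$ depends only on $F$, and
it contains no vertex of $F$. Reversing the edge $pp'$ shows that
$F''=F$. Thus every edge leaving one of $F,F'$ ends on the other. Since
the graph of $P$ is connected, every vertex lies on $F$ or $F'$, and a)
applies.
\end{proof}

\begin{rema}
The proof applies verbatim to a complete simplicial fan, if vertices,
edges, 2-faces and facets are read as cones of dimension $n$, $n-1$,
$n-2$ and $1$. The graphs involved are connected because the fan and its
quotients by rays are complete.
\end{rema}

\section{Rooted trees and products of spheres}

A function $\sigma\colon\{1,\dots,n\}\to\{0,\dots,n\}$ with
$\sigma(i)<i$ describes a tree with root $0$, in which $\sigma(i)$ is
the parent of $i$. Both theorems will be deduced from the following
statement.

\begin{prop}\label{tree}
Let $M$ be a quasitoric manifold over a cube, and let $V$ be a subspace
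of $\R^{2n}$ containing $\kk$. Suppose that there are linear forms
$x_0,\dots,x_n$ on $V$, with $x_0|_\kk=0$, such that
\begin{equation}\label{weights}
 \alpha_i=x_i-a_ix_{\sigma(i)},\qquad
 \beta_i=x_i+a_ix_{\sigma(i)}\qquad\text{on }V,
\end{equation}
where $0\le\sigma(i)<i$ and the $a_i$ are positive integers. Suppose
also that either $x_0=0$ or all $a_i=1$. Then the model of $M$ is a Bott
tower, and there is a diffeomorphism $(S^3)^n/K\to(\C P^1)^n$ under
which $u\in V$ acts on every factor by
$[z:w]\mapsto[z:\ee(2x_0(u))\,w]$.
\end{prop}

\begin{proof}
On $\kk$ the forms $x_1,\dots,x_i$ have the same span as
$\alpha_1,\dots,\alpha_i$, for every $i$. So $x_1,\dots,x_n$ are
coordinates on $\kk$, and $\beta_i-\alpha_i=2a_ix_{\sigma(i)}$
satisfies~\eqref{bott}.

Write points of $S^3$ as unit quaternions $z+w\jj$. We have
\begin{equation}\label{twosided}
 \ee(x)\,(z+w\jj)\,\ee(-y)=\ee(x-y)\,z+\ee(x+y)\,w\jj .
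\end{equation}
Hence $u\in V$ acts on $(g_1,\dots,g_n)\in(S^3)^n$ by
$g_i\mapsto\ee(x_i)\,g_i\,\ee(-a_ix_{\sigma(i)})$, where the forms are
evaluated at $u$. For $a\ge1$ consider the smooth map
\[
 f_a\colon S^3\to S^3,\qquad
 f_a(z+w\jj)=\frac{z^a+w^a\jj}{\sqrt{|z|^{2a}+|w|^{2a}}}.
\]
It satisfies $f_a(\ee(\theta)g)=\ee(a\theta)f_a(g)$, and $f_1$ is the
identity. Introduce new variables recursively by
\begin{equation}\label{change}
 h_0=1,\qquad h_i=g_i\,f_{a_i}(h_{\sigma(i)}).
\end{equation}
The map $(g_1,\dots,g_n)\mapsto(h_1,\dots,h_n)$ is a diffeomorphism of
$(S^3)^n$, with inverse $g_i=h_i\,f_{a_i}(h_{\sigma(i)})^{-1}$. We claim
that $u$ acts by
\[
 h_i\mapsto\ee(x_i)\,h_i\,\ee(-x_0).
\]
This is trivial for $i=0$. If it holds for $\sigma(i)$, then, because
$x_0=0$ or $a_i=1$, the factor $f_{a_i}(h_{\sigma(i)})$ is sent to
$\ee(a_ix_{\sigma(i)})f_{a_i}(h_{\sigma(i)})\,\ee(-x_0)$. The two middle
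exponentials cancel in~\eqref{change}, which proves the claim for~$i$.

In the new variables the orbits of $K=\exp\kk$ are therefore the fibres
of the product of Hopf maps $z+w\jj\mapsto[z:w]$. So the quotient is
$(\C P^1)^n$, and \eqref{twosided} gives the stated action of~$V$.
\end{proof}

\begin{exam}
Let $n=2$, $\sigma(2)=1$ and $a_1=a_2=1$. The model is the Hirzebruch
surface $P(\mathcal O\oplus\mathcal O(2))$, and its diffeomorphism with
$\C P^1\times\C P^1$ is induced by $(g_1,g_2)\mapsto(g_1,\,g_2g_1)$.
\end{exam}

\section{Semifree circle actions}

We give $(\C P^1)^n$ the diagonal circle action, in which $s\in S^1$
acts on each factor by $[z:w]\mapsto[z:sw]$.

\begin{theo}\label{semifree}
Let $M$ be a quasitoric manifold over a polytope $P$ all of whose
2-faces are quadrilaterals. Suppose that a subcircle of $T$ acts
semifreely with isolated fixed points. Then $P$ is a cube, $M$ is
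equivalent to a Bott tower, and $M$ is $S^1$-equivariantly homeomorphic
to $(\C P^1)^n$. The model of $M$ is $S^1$-equivariantly diffeomorphic
to $(\C P^1)^n$.
\end{theo}

\begin{proof}
The polytope is a cube by Lemma~\ref{cube}. Let $\nu$ generate the
subcircle. Put $V=\Lambda^{-1}(\R\nu)$, a space of dimension $n+1$, and
define a linear form $t$ on $V$ by $\Lambda u=t(u)\nu$. Then
$\ker t=\kk$, and $u\in V$ acts on $M$ as the element $\ee(t(u))$ of the
circle.

For each vertex $p$, expand $\nu$ in the vectors $\lambda_j$ with
$p\in F_j$. Extending the list of coefficients by zeros gives a point
$u_p\in V$ with $t(u_p)=1$. By~(Q2), one of the numbers
$\alpha_i(u_p),\beta_i(u_p)$ is $\pm1$ and the other is $0$, for each
$i$. The $2^n$ points $u_p$ are distinct, as their supports are
distinct, and the forms
\begin{equation}\label{forms}
 t,\qquad \beta_i+\alpha_i,\qquad \beta_i-\alpha_i\qquad(1\le i\le n)
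\end{equation}
take only the values $\pm1$ on them.

These forms span $V^*$, so we can choose a basis $s_0=t,s_1,\dots,s_n$
among them. In these coordinates the $u_p$ are $2^n$ distinct points of
the shape $(1,\pm1,\dots,\pm1)$, and so they are \emph{all} such points.
Let $\sum c_js_j$ be any of the forms~\eqref{forms}. Its square is $1$
at all these points, where the functions $1$ and $s_js_k$
$(0\le j<k\le n)$ are linearly independent. Hence $c_jc_k=0$ for
$j\ne k$, and the form is $\pm s_j$ for some $j$. Put $x_j=s_j/2$. After
relabelling, we then have
\[
 \alpha_i=x_j-x_k,\qquad\beta_i=x_j+x_k
\]
for some $j,k\in\{0,\dots,n\}$ depending on~$i$.

For each $i$, join these $j$ and $k$ by an edge. A loop or a cycle would
give a linear relation among $\alpha_1,\dots,\alpha_n$, contrary
to~(Q1). Having $n$ edges and $n+1$ vertices, the graph is thus a tree.
Take $0$ as the root, number the other vertices so that parents precede
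their children, and give the number $i$ to the edge from $i$ to its
parent $\sigma(i)$. After changing the signs of some $\alpha_i$, we
obtain~\eqref{weights} with all $a_i=1$. Since $2x_0=t$,
Proposition~\ref{tree} and~(Q4) finish the proof.
\end{proof}

The smooth results of~\cite{MP} on semifree actions now follow. A circle
action on a Bott tower \emph{preserves the tower structure} if each
$\xi_{k-1}$ is an equivariant line bundle and the action on $B_k$ is the
induced one.

\begin{coro}\label{tower}
A Bott tower with a semifree circle action which has isolated fixed
points and preserves the tower structure is equivariantly diffeomorphic
to $(\C P^1)^n$.
\end{coro}

\begin{proof}
It suffices to see that, up to equivariant diffeomorphism, the circle
acts through the torus of a model. Suppose this holds for $B_{k-1}$. The
underlying bundle of $\xi_{k-1}$ is associated with a character, so it
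carries an action of the torus of $B_{k-1}$. Two $S^1$-line bundles over
$B_{k-1}$ with the same underlying bundle are isomorphic after tensoring
one of them with a character of $S^1$~\cite[Cor.~4.2]{HY}. This
character is absorbed by the last factor of the torus of $B_k$, which
rotates the fibres, so the claim holds for $B_k$. The resulting
homomorphism $S^1\to T$ is injective because the action is semifree and
non-trivial. Now apply Theorem~\ref{semifree}.
\end{proof}

The next statement contains Ilinskii's theorem. As in~\cite{Il}
and~\cite{MP}, we reduce to fans in the plane; there a telescoping sum
replaces the analysis of cases.

\begin{coro}\label{toric}
Let $X$ be a non-singular compact toric variety. If a subcircle of its
torus acts semifreely with isolated fixed points, then $X$ is a Bott
tower and is equivariantly diffeomorphic to $(\C P^1)^n$.
\end{coro}

\begin{proof}
Statements (Q1) and (Q2) hold for the primitive generators $\lambda_j$
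of the fan of $X$, with maximal cones in place of vertices. The quotient
of the fan by a cone of codimension two is a complete non-singular fan
in the plane. Let $\mu_1,\dots,\mu_r$ be its generators in
counterclockwise order, indexed modulo $r$, so that
$\det(\mu_k,\mu_{k+1})=1$. By~(Q2), the image $\bar\nu$ of the generator
of the subcircle equals $\pm\mu_k\pm\mu_{k+1}$ for each $k$. Hence
$\varepsilon_k=\det(\bar\nu,\mu_k)=\pm1$ and
$\bar\nu=\varepsilon_{k+1}\mu_k-\varepsilon_k\mu_{k+1}$, that is,
\[
 \varepsilon_k\varepsilon_{k+1}\,\bar\nu
 =\varepsilon_k\mu_k-\varepsilon_{k+1}\mu_{k+1}.
\]
Summing over $k$ gives $\sum\varepsilon_k\varepsilon_{k+1}=0$. The
$\mu_k$ go once around the origin, so $\varepsilon_k$ changes sign
exactly twice, and the sum is $r-4$. Thus $r=4$. By Lemma~\ref{cube} and
the remark after it, the fan is combinatorially the normal fan of a
cube.

The $\lambda_j$ therefore define a model $(S^3)^n/K$, to which the proof
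of Theorem~\ref{semifree} applies. That proof achieves~\eqref{bott}, but
it may reverse some of the $\lambda_j$, which is not allowed in a fan.
Let $\lambda_i',\lambda_i''$ be the vectors belonging to
$\alpha_i,\beta_i$ after the reversals. Take $u\in\kk$ with
$\alpha_j(u)=\delta_{ij}$ for all $j$. Then $\beta_i(u)=1$
by~\eqref{bott}, and $\Lambda u=0$ says that $\lambda_i'+\lambda_i''$
lies in the hyperplane spanned by the $\lambda_j''$, $j\ne i$. So
$\lambda_i'$ and $\lambda_i''$ are on opposite sides of this hyperplane.
The same is true of the original generators, since the hyperplane is
spanned by a wall of the fan. Hence the two vectors of a pair were
either both reversed or both kept, and \eqref{bott} holds with the
original signs as well. Thus $X$ has the fan of a Bott tower, and it
coincides with the model as a smooth $T$-manifold.
\end{proof}

\section{Cohomology and topological type}

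Here nothing is assumed about the polytope. We note that the rings below
are generated in degree two, so each is isomorphic to the graded ring
associated with the powers of its nilradical. It therefore makes no
difference whether isomorphisms are required to be graded.

\begin{theo}\label{cohom}
A quasitoric manifold $M$ is homeomorphic to $(\C P^1)^n$ if and only if
the rings $H^*(M)$ and $H^*((\C P^1)^n)$ are isomorphic. In that case
its polytope is a cube, $M$ is equivalent to a Bott tower, and its model
is diffeomorphic to $(\C P^1)^n$. In particular, a Bott tower with this
cohomology ring is diffeomorphic to $(\C P^1)^n$.
\end{theo}

\begin{proof}
Suppose that the rings are isomorphic. Then $\dim M=2n$, and by~(Q3) the
lattice $L$ has a basis $x_1,\dots,x_n$ such that
$I=(x_1^2,\dots,x_n^2)$. In particular, $m=2n$.

{\sc Step 1: the cube.} The quadratic forms in $I$ make up a group of
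rank $n$, spanned by the products $v_jv_k$ with
$F_j\cap F_k=\varnothing$. Choose $n$ such products which span it over
$\Q$. Like the $x_j^2$, they have no common zero in $\kk\setminus\{0\}$.
If two of the chosen pairs shared a facet, all $n$ products would vanish
on the common kernel of $n-1$ linear forms, which is non-zero. So the
pairs are disjoint and cover all $2n$ facets. A vertex lies on $n$
facets and on at most one from each pair, hence on exactly one. By
Lemma~\ref{cube}, $P$ is a cube.

{\sc Step 2: the weights.} Each product $\alpha_i\beta_i$ lies in $I$,
so it is a diagonal quadratic form in the $x_j$. Its rank is at most
two, and both factors are primitive by~(Q1). If the rank is one, each
factor is $\pm x_j$ for the same $j$. If it is two, the factors involve
just two variables, and the vanishing of the mixed term forces them to
be $bx_j-ax_k$ and $\pm(bx_j+ax_k)$ with $ab\ne0$.

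The determinant of $\alpha_1,\dots,\alpha_n$ has a non-zero term, so we
may number the variables so that $x_i$ occurs in $\alpha_i$. Put
$x_0=0$. After relabelling,
\[
 \alpha_i=b_ix_i-a_ix_{\sigma(i)},\qquad
 \beta_i=b_ix_i+a_ix_{\sigma(i)},
\]
with positive integers $a_i,b_i$ and $\sigma(i)\ne i$. In the case of
rank one we take $\sigma(i)=0$ and $a_i=b_i=1$.

{\sc Step 3: the tree.} Suppose that $\sigma$ has a cycle
$C\subset\{1,\dots,n\}$. Choose $\beta_i$ for one $i\in C$ and
$\alpha_i$ for all other $i\in C$. By~(Q1), these forms are part of a
basis of $L$. They lie in the sublattice spanned by the $x_i$, $i\in C$,
so they are a basis of it. But their determinant with respect to these
$x_i$ is
\[
 \prod_{i\in C}b_i+\prod_{i\in C}a_i\ge2,
\]
a contradiction. Hence iterating $\sigma$ always leads to $0$, and we
may renumber the pairs and the variables together so that $\sigma(i)<i$.
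The matrix of the basis $\alpha_1,\dots,\alpha_n$ is then triangular, so
all $b_i=1$. This is~\eqref{weights} with $V=\kk$ and $x_0=0$, and
Proposition~\ref{tree} and~(Q4) give all the assertions. The converse
implication is clear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} D.~\'Alvarez, A.~Clarke and E.~Gonz\'alez, \emph{Nef
Hattori classes and products of projective lines}, arXiv:2610.12683.

\bibitem{BS} R.~Bott and H.~Samelson, \emph{Applications of the theory
of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958),
964--1029.

\bibitem{BNS} E.~Bru\`e, A.~Naber and D.~Semola, \emph{Six dimensional
counterexample to the Milnor conjecture}, arXiv:2311.12155.

\bibitem{BP} V.~M.~Buchstaber and T.~E.~Panov, \emph{Toric Topology},
Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.

\bibitem{CM} S.~Choi and M.~Masuda, \emph{Classification of
$\Q$-trivial Bott manifolds}, J. Symplectic Geom. \textbf{10} (2012);
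arXiv:0912.5000.

\bibitem{CMS} S.~Choi, M.~Masuda and D.~Y.~Suh, \emph{Quasitoric
manifolds over a product of simplices}, Osaka J. Math. \textbf{47}
(2010), 109--129.

\bibitem{CPS} S.~Choi, T.~Panov and D.~Y.~Suh, \emph{Toric cohomological
rigidity of simple convex polytopes}, J. London Math. Soc. (2)
\textbf{82} (2010), 343--360.

\bibitem{CR} Y.~Civan and N.~Ray, \emph{Homotopy decompositions and
$K$-theory of Bott towers}, $K$-Theory \textbf{34} (2005), 1--33.

\bibitem{DJ} M.~W.~Davis and T.~Januszkiewicz, \emph{Convex polytopes,
Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991),
417--451.

\bibitem{De} J.~DeVito, \emph{The classification of compact simply
connected biquotients in dimension 4 and 5}, arXiv:1304.1770.

\bibitem{Do} N.~E.~Dobrinskaya, \emph{Classification problem for
quasitoric manifolds over a given simple polytope}, Funct. Anal. Appl.
\textbf{35} (2001), 83--89.

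\bibitem{GGK} F.~Galaz-Garc\'ia and M.~Kerin, \emph{Cohomogeneity-two
torus actions on non-negatively curved manifolds of low dimension},
arXiv:1111.1640.

\bibitem{GK} M.~Grossberg and Y.~Karshon, \emph{Bott towers, complete
integrability, and the extended character of representations}, Duke
Math. J. \textbf{76} (1994), 23--58.

\bibitem{Ha} A.~Hattori, \emph{Symplectic manifolds with semi-free
Hamiltonian $S^1$-action}, Tokyo J. Math. \textbf{15} (1992), 281--296.

\bibitem{HY} A.~Hattori and T.~Yoshida, \emph{Lifting compact group
actions in fiber bundles}, Japan. J. Math. \textbf{2} (1976), 13--25.

\bibitem{Il} D.~G.~Ilinskii, \emph{Almost free action of the
one-dimensional torus on a toric variety}, Sb. Math. \textbf{197}
(2006), no.~5.

\bibitem{LSZ} J.-F.~Lafont, G.~Sorcar and F.~Zheng, \emph{Some K\"ahler
structures on products of 2-spheres}, arXiv:1708.07984.

\bibitem{MP} M.~Masuda and T.~E.~Panov, \emph{Semifree circle actions,
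Bott towers and quasitoric manifolds}, Sb. Math. \textbf{199} (2008),
1201--1223; arXiv:math/0607094.

\bibitem{TW} S.~Tolman and J.~Weitsman, \emph{On semifree symplectic
circle actions with isolated fixed points}, Topology \textbf{39} (2000),
299--309.

\bibitem{Zi} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Grad. Texts in
Math. \textbf{152}, Springer, 1995.

\end{thebibliography}

\end{document}
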